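# Sudden change of quantum discord at any temperature: exact dynamics and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sudden change of quantum discord under a thermal environment was observed in nuclear magnetic resonance (NMR) systems, where it was described by a second-order high-temperature expansion. It was later suggested that a true discontinuity in the decay rate might occur only for a set of initial states of measure zero. We start by proving that, for a class of two-qubit X states preserved by thermal relaxation, a nonzero polarization forces every optimal measurement for the symmetric discord to be longitudinal or transverse. Next, we obtain the exact dynamics of all Bell-diagonal initial states at any temperature, together with a necessary and sufficient condition for a sudden change. Finally, we show that at finite temperature each such change survives all sufficiently small perturbations of the initial state and of the master equation, whereas at infinite temperature it does not. Sudden changes therefore occur on an open set of initial states. The same is true of the original one-sided discord under pure phase noise, which disproves the measure-zero suggestion.

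## I. INTRODUCTION

### A. The Sudden Change and the Question of Its Robustness

Quantum discord was introduced in 2001 as a measure of the non-classical correlations that may be present even in separable states [1]. In 2008, Luo evaluated it for Bell-diagonal states [2]. One year later, Maziero, Céleri, Serra and Vedral found that its decay rate under local phase noise can jump at a finite time [3]. This sudden change was seen with photons and was related to the freezing of discord [4].

NMR experiments then showed the same behaviour under the joint action of phase noise and a thermal bath [5]. This is the central result of the account by Maziero *et al.* [6]. The correlations were computed there to second order in the deviation from the maximally mixed state. At that order the polarization created by the bath drops out, so the calculation cannot tell whether the polarization preserves the discontinuity or rounds it off.

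In 2013, Pinto, Karpat and Fanchini showed numerically that the transition can be smooth for initial states arbitrarily close to Bell-diagonal ones. They suggested that it might be sudden only on a set of measure zero [7]. Yurischev found both smooth crossovers and sudden transitions among X states [8], which themselves form a set of measure zero. The subject is reviewed in Ref. [9]. To our knowledge, no sudden change of an entropic discord has been proved to occur on an open set of two-qubit states.

### B. Quantum Discord

We use natural logarithms and denote the quantum mutual information by $\mathcal I(\rho)=S(\rho_A)+S(\rho_B)-S(\rho)$. The classical correlation and the symmetric discord are [6,10]

$$\mathcal C(\rho)=\max_{\Pi^{AB}}\mathcal I(\Pi^{AB}(\rho)),\qquad \mathcal D(\rho)=\mathcal I(\rho)-\mathcal C(\rho),\tag{1}$$

where $\Pi^{AB}$ is a pair of local von Neumann measurements. The original discord $\mathcal D_B$ is obtained by measuring only $B$. By a *sudden change* we mean a time $t>0$ at which the discord is not differentiable, although the state evolves smoothly and has full rank.

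### C. Thermal Environments and X States

A thermal bath takes Bell-diagonal states into X states,

$$\rho=\frac14\Big(\mathbb I+a\,\sigma_3\otimes\mathbb I+b\,\mathbb I\otimes\sigma_3+\sum_{j=1}^3c_j\,\sigma_j\otimes\sigma_j\Big).\tag{2}$$

Girolami, Paternostro and Adesso identified the longitudinal and the transverse measurements as candidates for the maximum in Eq. (1), and stated that one of them is optimal for every X state [11]. Their article gives no argument excluding other stationary points. Such an argument is needed, since the analogous statement for $\mathcal D_B$ turned out to be false [12].

Let $c=\max(|c_1|,|c_2|)$ and $\kappa=c_3-ab$. We work with the class $\mathcal X$ of X states satisfying

$$|\kappa|\le(1-|a|)(1-|b|),\qquad c^2\le(1-|a|)(1-|b|).\tag{3}$$

It contains the whole thermal evolution of every Bell-diagonal state, and every X state with $|a|,|b|,|c_j|\le1/3$. In Sec. II we prove the formula of Ref. [11] on $\mathcal X$. We also prove the stronger fact that a nonzero polarization makes every intermediate measurement strictly suboptimal. In Sec. III this yields the exact dynamics and the stability of the sudden change.

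## II. QUANTIFICATION OF QUANTUM CORRELATIONS IN X STATES

### A. The Measured Mutual Information

Let $\rho\in\mathcal X$ have full rank and $\mathcal C(\rho)>0$. Measurements along unit vectors $\vec z^A$ and $\vec z^B$ give outcomes $i,j=\pm1$ with probabilities

$$P_{ij}=\tfrac14(1+ix+jy+ijE)>0,$$

where $x=az_3^A$, $y=bz_3^B$ and $E=\sum_lc_lz_l^Az_l^B$. We call their mutual information $I(x,y,E)$.

At fixed $x$ and $y$, $I$ is strictly convex in $E$. At a maximum, $E$ is therefore an end point of its range for the given $z_3^A$ and $z_3^B$. So it suffices to consider

$$x=a\cos\alpha,\quad y=b\cos\beta,\quad E=c_3\cos\alpha\cos\beta+c\sin\alpha\sin\beta,$$

with $\alpha,\beta\in\mathbb R$, $\cos\alpha=z_3^A$ and $\cos\beta=z_3^B$. The covariance is $K=E-xy=\kappa\cos\alpha\cos\beta+c\sin\alpha\sin\beta$. Since

$$(1-|a|)^2\cos^2\alpha+(1-|a|)\sin^2\alpha=(1-|x|)^2-|a|(1-|\cos\alpha|)^2,$$

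Eq. (3) and the Cauchy–Schwarz inequality give

$$|K|\le(1-|x|)(1-|y|).\tag{4}$$

### B. The Second Variation at a Stationary Point

Expanding $\ln P_{ij}$ in $1,i,j,ij$, we can write

$$P_{ij}=\frac{(1+iH)(1+jG)(1+ijT)}{4N},\qquad N=1+n,\quad n=GHT,$$

with $G,H,T\in(-1,1)$. Then

$$x=\frac{H+GT}{N},\quad y=\frac{G+HT}{N},\quad E=\frac{T+GH}{N},\quad K=\frac{T(1-G^2)(1-H^2)}{N^2}.$$

At a maximum $T\neq0$. Reversing $\vec z^A$ if necessary, we take $T>0$. With $J=\operatorname{artanh}T$ one finds

$$dI=J(dE-\bar G\,dx-\bar H\,dy),\qquad \bar G=\frac{\operatorname{artanh}GT}{J},\quad \bar H=\frac{\operatorname{artanh}HT}{J}.$$

Define

$$\tau=T^2,\quad \xi=\tau G^2,\quad\eta=\tau H^2,\quad p=n+\xi,\quad q=n+\eta .$$

Below, $\int$ means $\int_0^1dw$, $\omega=w^2$ and $f_\vartheta=1/(1-\vartheta\omega)$. We use the normalized average $\langle F\rangle=(T/J)\int Ff_\tau$ and the quantities

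$$\mu_\vartheta=\langle\omega f_\vartheta\rangle,\qquad\lambda_\vartheta=\int\omega f_\vartheta,\qquad r_\vartheta=(\mu_\vartheta-\lambda_\vartheta)/\tau,$$

$$u=1+p\mu_\xi=\langle(1+n\omega)f_\xi\rangle,\qquad v=1+q\mu_\eta=\langle(1+n\omega)f_\eta\rangle .$$

From $\bar G=G(T/J)\int f_\xi=G[1-(\tau-\xi)\mu_\xi]$ and its analogue for $\bar H$, we get

$$e_A:=E-x\bar G=\frac{T(1-G^2)u}{N}>0,\qquad e_B:=E-y\bar H=\frac{T(1-H^2)v}{N}>0 .$$

Multiplying $\partial_\alpha I=0$ by $\cos\alpha$ and $\partial_\beta I=0$ by $\cos\beta$ gives

$$e_A\sin\alpha=c\sin\beta,\qquad e_B\sin\beta=c\sin\alpha .$$

Thus either both sines vanish, or

$$Q:=c\sin\alpha\sin\beta=e_A\sin^2\alpha=e_B\sin^2\beta>0.\tag{5}$$

In the second case we move along the straight line with velocity $\alpha'=e_B\cot\alpha$, $\beta'=e_A\cot\beta$. At the stationary point, $x'=-xe_B$, $y'=-ye_A$, $E'=\bar Gx'+\bar Hy'$, and

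$$I''=\sum_{i,j}\frac{(P'_{ij})^2}{P_{ij}}-\frac{x'^2}{1-x^2}-\frac{y'^2}{1-y^2}+J(E''-\bar Gx''-\bar Hy'').\tag{6}$$

The last bracket equals

$$-e_A\alpha'^2-e_B\beta'^2+2\alpha'\beta'(c_3\sin\alpha\sin\beta+c\cos\alpha\cos\beta).$$

Substituting $\cot^2\alpha=e_A/Q-1$, $\cot^2\beta=e_B/Q-1$ and $c_3\cos\alpha\cos\beta=E-Q$, we find that $Q$ cancels and the bracket is $e_Ae_B(x\bar G+y\bar H)$. Hence $I''$ depends only on the table $P_{ij}$.

For the other terms of Eq. (6) we use

$$4P'_{ij}=i(1+j\bar G)x'+j(1+i\bar H)y',\qquad \frac{1+j\bar G}{1+jG}=1+\xi\mu_\xi-jG\tau\mu_\xi .$$

They add up to

$$\frac{N}{1-\tau}\Big[\tau\frac{1-G^2}{1-H^2}B_\xi x'^2+\tau\frac{1-H^2}{1-G^2}B_\eta y'^2-2TB_\times x'y'\Big],$$

where

$$B_\vartheta=\frac{N}{1-\vartheta}-2n\mu_\vartheta+(1-n)\vartheta\mu_\vartheta^2,\qquad B_\times=(1+\xi\mu_\xi)(1+\eta\mu_\eta)-\tau n\mu_\xi\mu_\eta .$$

It follows that $I''=\tau(1-G^2)(1-H^2)\,\Omega/[(1-\tau)N^3]$, with

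$$\Omega=Xv^2B_\xi+Yu^2B_\eta+uv(L-2ZB_\times).\tag{7}$$

Here $L=(1-\tau)[p(1+\xi\lambda_\xi)+q(1+\eta\lambda_\eta)]$ and

$$X=\eta+2\tau n+\tau\xi,\quad Y=\xi+2\tau n+\tau\eta,\quad Z=\xi+\eta+(1+\tau)n=TN^2xy .$$

The leading terms of Eq. (7) cancel. To make this explicit, put

$$d=p+q,\quad\delta=p-q=\xi-\eta,\quad m=-(1-\tau)n,\quad k=u/v,$$

so that $Z=d+m$. Let $\Lambda_\xi$, $\Lambda_\eta$ and $\Lambda$ be the integrals of $\omega(1+n\omega)$ times $f_\xi^2$, $f_\eta^2$ and $f_\xi f_\eta$, respectively. Then $p\lambda_\xi-q\lambda_\eta=\delta\Lambda$. The relation $\xi\eta=\tau n^2$ gives

$$\xi X=\tau p^2,\quad nZ=pq,\quad qX=Z(\eta+\tau n),\quad \xi Z=p(\xi+\tau n),\quad Z(\xi-\tau n)=p(\xi-\tau\eta),$$

and the same identities hold with the qubits exchanged. Using these, together with $X+Y-2Z=-(1-\tau)d$ and $1/(1-\xi)=\int\partial_w(w^3f_\xi)$, one obtains

$$B_\xi-u=2\xi\Lambda_\xi+(1-n)\xi\mu_\xi^2-\tau(3n+\xi)r_\xi,$$

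$$Xv+Yu+L-2ZB_\times=\tau\big[2(1-n)pq\mu_\xi\mu_\eta-\Lambda\delta^2-r_\xi Z(\xi-\tau n)-r_\eta Z(\eta-\tau n)\big].$$

Therefore $\Omega=\tau uvW$, where

$$W=\frac{(1-n)\psi^2}{uv}+\Big[\frac{2\Lambda_\xi p^2}{k}+2k\Lambda_\eta q^2-\Lambda\delta^2\Big]-r_\xi R_\xi-r_\eta R_\eta,\tag{8}$$

with $\psi=p\mu_\xi v+q\mu_\eta u$ and

$$R_\xi=X(3n+\xi)/k+Z(\xi-\tau n),\qquad R_\eta=kY(3n+\eta)+Z(\eta-\tau n).$$

### C. Some Auxiliary Estimates

By symmetry we assume $\xi\ge\eta$. Since $f_\eta\le f_\xi\le f_\eta(1-\eta)/(1-\xi)$,

$$1\le k\le\frac{1-\eta}{1-\xi},\qquad 1\le\frac{\Lambda}{\Lambda_\eta}\le\frac{1-\eta}{1-\xi}.\tag{9}$$

Writing $\mu_\vartheta-\lambda_\vartheta$ as a covariance gives

$$r_\vartheta=\frac{T}{2J}\iint(\omega-\tilde\omega)^2f_\tau(\omega)f_\tau(\tilde\omega)f_\vartheta(\omega)f_\vartheta(\tilde\omega)\,dw\,d\tilde w,$$

and so

$$0<r_\eta\le r_\xi\le r_\eta\frac{(1-\eta)^2}{(1-\xi)^2},\qquad r_0\le r_\vartheta\le\frac{r_0}{(1-\vartheta)^2}.\tag{10}$$

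From $f_\xi^2/k\ge2f_\xi f_\eta-kf_\eta^2$ we have $\Lambda_\xi/k\ge2\Lambda-k\Lambda_\eta$. The square bracket in Eq. (8) is thus at least

$$\Lambda d^2+2d\delta(\Lambda-k\Lambda_\eta).\tag{11}$$

Direct expansion gives

$$R_\xi+R_\eta=(1+\tau)d^2-4m^2+(k-1)\big[Y(3n+\eta)-X(3n+\xi)/k\big].\tag{12}$$

Next, let $s=\sqrt{1-\tau}$. Gauss's continued fraction for $\operatorname{artanh}$ [13] reads $T/J=1-\tau/h_1$, with $h_l=2l+1-(l+1)^2\tau/h_{l+1}$. Backward induction on its approximants gives $l\le h_l\le2l+1$, whence $5-3\tau\le h_2\le5$. As $T/J=1-\tau\mu_0$, we have $r_0=4/(9h_2-12\tau)$. With $\mu_0=1/3+\tau r_0$, this yields

$$\frac4{45}\le r_0\le\frac{4}{6+39s^2},\qquad s^2r_0\le\frac4{45},\qquad s^2\mu_0\le\frac13 .\tag{13}$$

Chebyshev's integral inequality with weight $\omega$ gives $\mu_\eta/\lambda_\eta\ge\mu_0/\lambda_0$, so that

$$r_\eta\ge3r_0\lambda_\eta\ge4\lambda_\eta/15.\tag{14}$$

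The last estimate we need is

$$\Theta:=\mu_0^2+\tfrac13-(1+\tau)r_0=(1-\mu_0)^2-s^2r_0\ge s^2/3.\tag{15}$$

Equation (13) gives $\Theta\ge s^2(240-248\tau)/[3(15-13\tau)^2]$. This proves Eq. (15) when $15+142\tau-169\tau^2\ge0$, in particular for $\tau\le3/4$.

For $\tau\ge3/4$, put $\epsilon=(1-\tau)^{1/3}<2/3$. Comparing power series term by term gives $J/T\le1/\epsilon$. Hence $1-\mu_0=\langle1-\omega\rangle\ge2\epsilon/3$, and so $r_0\le2/[3(1+\epsilon+\epsilon^2)]\le2/(9\epsilon)$. Then $\Theta\ge2\epsilon^2/9\ge\epsilon^3/3$, as required.

### D. Positivity of the Second Variation

We now show that $W>0$ whenever Eq. (4) holds and $(x,y)\ne(0,0)$. The latter condition means $\xi>0$.

Equation (4) is needed only when $Z>0$. We may then take $x,y>0$, so that $G+H>0$, and it becomes $2T(G+H)\le(1-T)(1-n)$. Thus

$$U:=\xi+\eta+2nT\le\tfrac14(1-T)^2(1-n)^2,\qquad\delta^2=U[d-2n(1+T)].\tag{16}$$

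There are four cases.

**(i) $Z\le0$.** Here $n<0$. Since $\eta\le|n|T$ and $pq=nZ\ge0$, we have $q<0$ and $p\le0$. Every term of $R_\xi$ and $R_\eta$ is then non-positive. Moreover,

$$\Lambda\delta^2=\delta(p\lambda_\xi-q\lambda_\eta)\le\lambda_\eta q^2 .$$

From $|n|<\sqrt\eta$ we get $(1+n\omega)f_\eta>1/2$, and hence $2k\Lambda_\eta>\lambda_\eta$. Equation (8) gives $W>0$.

**(ii) $Z>0$ and $n\ge0$.** Here $p\ge q\ge0$, $d>0$ and $\delta\le d$. By Eq. (16) and $4nT\le U$,

$$\xi\le\min\Big(\tau,\frac{(1-T)^2}{4}\Big)\le\min\Big(\frac19,\,0.141s^4\Big),\qquad n\le\min\Big(T,\frac{(1-T)^2}{16T}\Big)\le0.218s^4 .$$

These follow by splitting the range at $T=1/3$ and $T=1/5$, respectively.

By Eq. (9), the first term of Eq. (8) is at least $(1-n-\xi)\mu_0^2d^2$. Since $\Lambda\ge1/3$ and $k-1\le9\xi/8$, expression (11) is at least $(1/3-3\xi/4)d^2$.

We have $R_\eta\ge0$ because $Y\ge\tau Z$. The terms $X(3n+\xi)$, $Y(3n+\eta)$ and $Z(\xi+\eta-2\tau n)$ are non-negative and add up to $(1+\tau)d^2-4m^2$. Therefore

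$$r_\xi R_\xi+r_\eta R_\eta\le kr_\xi(1+\tau)d^2\le\frac{(1+\tau)r_0d^2}{(1-\xi)^3}\le(1+3.82\xi)(1+\tau)r_0d^2 .$$

With Eqs. (13) and (15) and $\mu_0\le1$,

$$\frac{W}{d^2}\ge\Theta-(n+\xi)\mu_0^2-0.75\xi-7.64r_0\xi\ge s^2\Big(\frac13-0.120-0.106-0.096\Big)>0 .$$

In the two remaining cases $Z>0$ and $\nu:=-n>0$. Then

$$q<0<p,\quad\nu<\xi\le\tau,\quad\eta\le\tau\nu,\quad m=s^2\nu>0 .$$

The identity $\xi Z=p(\xi-\tau\nu)$ gives

$$s^2p\le Z\le p,\qquad\xi Z\le p\delta,\qquad X\le\tau Z .$$

Treating $\xi\le3\nu$ and $\xi>3\nu$ separately, we find $R_\xi\le(1+\tau)\xi Z$. The last bracket in Eq. (12) is non-positive, because $Y\ge X\ge0$ and $3\nu-\eta\ge\max(0,3\nu-\xi)$. Hence

$$W\ge\frac{(1+\nu)\psi^2}{uv}+\Lambda d^2+2d\delta(\Lambda-k\Lambda_\eta)+r_\eta[4m^2-(1+\tau)d^2]-(1+\tau)(r_\xi-r_\eta)\xi Z.\tag{17}$$

We shall repeatedly use $(1+\tau)(1-T)\le s^2$.

**(iii) $Z>0$, $n<0$ and $d<0$.** Put $\zeta=Z/m$. Then $d=-(1-\zeta)m$ and $p/\nu\le\zeta<1$. Equation (16) gives

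$$\delta^2\le\tfrac12(1+\nu)^2(1-T)m\le\tfrac12(1-\tau^2)m\le\tfrac12(1-\eta)m.\tag{18}$$

With $\gamma=\sqrt\xi\le T$ we have $\sqrt U=\gamma(1-T)+Tp/\gamma$. So Eq. (16) also gives $2Tp/\gamma\le(1-T)(1-\gamma)^2$, and hence

$$p\le(1-\gamma)^3/2.\tag{19}$$

Using $p\le\xi$ for $\gamma\le0.4$ and Eq. (19) otherwise, we get $p/(1-\xi)\le0.2$. By Eq. (14),

$$\Lambda=\int\omega f_\eta(1+p\omega f_\xi)\le1.2\lambda_\eta\le4.5r_\eta .$$

Equation (9) gives $\Lambda-k\Lambda_\eta\le\Lambda\delta/(1-\eta)$. By Eq. (18), expression (11) is then at least $\Lambda(d^2-|d|m)\ge-9r_\eta m^2/8$. By Eqs. (10) and (18), the last term of Eq. (17) has modulus at most

$$\frac{2(1+\tau)r_\eta p\delta^2}{(1-\xi)^2}\le r_\eta m^2\,\frac p\nu\,\frac{(1+\xi)^2}{(1-\xi)^2}.$$

Since $(1+\tau)(1-\zeta)^2\le2-2p/\nu$, we arrive at

$$\frac{W}{r_\eta m^2}\ge\frac78-\frac p\nu\Big[\frac{4\xi}{(1-\xi)^2}-1\Big].$$

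For $\xi\le1/4$ the subtracted term is at most $7/9$. For $\xi\ge1/4$, Eq. (19) gives $\nu=\xi-p\ge3\xi/4$, and the subtracted term is at most $8(1-\gamma)/[3(1+\gamma)^2]\le16/27$. In both ranges $W>0$.

**(iv) $Z>0$, $n<0$ and $d\ge0$.** Now $U=d+2\nu(1-T)$, so Eq. (16) gives $8\nu\le(1-T)(1+\nu)^2$. Also $2\nu\le\xi+\eta\le\tau(1+\nu)$. Using the first bound for $T\ge0.4$ and the second for $T\le0.4$, we find $\nu<0.09$. It follows that

$$d\le U\le0.3(1-T)^2,\quad\nu\le0.15(1-T),\quad\eta\le0.023,\quad\xi\le\min\Big(\tau,\frac{U}{1-T}\Big)\le0.18 .$$

Equation (16) and $d+2\nu(1+T)\le U(1+T)/(1-T)$ give

$$\delta^2\le0.3(1-T)[(1-T)d+2m],\qquad\delta\le0.3(1-T)s .$$

Consider the first term of Eq. (17). We have

$$\psi=d\langle\omega(1+n\omega)f_\xi f_\eta\rangle-2pq\big(\langle\omega^2f_\xi f_\eta\rangle-\mu_\xi\mu_\eta\big)\ge\mu_0d(1+\mu_0d).$$

Here we used $pq<0$, Chebyshev's inequality, and $(1+n\omega)f_\xi\ge1+p\omega\ge1+d\omega$. Furthermore,

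$$uv=1+\psi+\nu Z\mu_\xi\mu_\eta\le(1+\nu)(1+\psi).$$

The first term is therefore at least $\psi^2/(1+\psi)\ge\mu_0^2d^2$. As $\Lambda\ge1/3$, Eq. (17) becomes

$$W\ge\Theta d^2+4r_\eta m^2-2d\delta(k\Lambda_\eta-\Lambda)-(1+\tau)(r_\eta-r_0)d^2-(1+\tau)(r_\xi-r_\eta)\xi Z .$$

We bound the three subtracted terms. The function $(1+n\omega)f_\eta$ is decreasing and at most one. So $\Lambda_\eta\le1/[3(1-\eta)]$, and Chebyshev's inequality gives

$$k-1=\frac{\delta\langle\omega f_\xi(1+n\omega)f_\eta\rangle}{v}\le\delta\mu_\xi\le\frac{\delta\mu_0}{1-\xi}.$$

Also $\Lambda-\Lambda_\eta\ge\delta(1/5-\nu/7)\ge0.18\delta$. Hence

$$k\Lambda_\eta-\Lambda\le(0.42\mu_0-0.18)\delta\le0.42\tau r_\eta\delta .$$

Let $g=sd$. We have $\tau(1-T)\le s/4$, because $T^4(1-T)/(1+T)\le27/512$. Using also Eq. (10) and $\xi\le d+2\nu$, we obtain

$$2d\delta(k\Lambda_\eta-\Lambda)\le0.063\,r_\eta\,g(sg+2m),$$

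$$(1+\tau)(r_\eta-r_0)d^2\le2(1+\tau)\tau\nu r_\eta d^2\le0.15\,r_\eta\,gm,$$

$$(1+\tau)(r_\xi-r_\eta)\xi Z\le2.71(1+\tau)r_\eta\delta\xi Z\le0.813\,r_\eta(sg+2m)(g+sm).$$

Together with Eq. (15), these give

$$W\ge\frac{g^2}{3}+r_\eta\big[(4-1.7s)m^2-(2+0.9s^2)gm-0.9sg^2\big].$$

This is positive if $g=0$. Otherwise we minimize over $m$. We use $1/(16-6.8s)\le(1+0.74s)/16$, and $r_\eta\le4.2/(6+39s^2)$ from Eqs. (10) and (13). The result is

$$\frac{W}{g^2}\ge\frac13-\frac{4.2(0.25+1.1s+0.5s^2)}{6+39s^2}=\frac{2.85-13.86s+32.7s^2}{3(6+39s^2)}>0,$$

since the numerator has negative discriminant. This completes the proof that $W>0$.

### E. Symmetric Quantum Discord and the Optimal Measurements

At a maximum $I''\le0$. Hence either $\sin\alpha=\sin\beta=0$, or Eq. (5) holds with $x=y=0$. In the second case $e_A=e_B$, so $\sin^2\alpha=\sin^2\beta$. If $(a,b)\neq(0,0)$, one cosine vanishes, and then so does the other. We have proved the following statement.

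*Let $\rho\in\mathcal X$ have full rank, with $\mathcal C(\rho)>0$ and $(a,b)\ne(0,0)$. Then every optimal measurement is either longitudinal, $|z_3^A|=|z_3^B|=1$, or transverse, $z_3^A=z_3^B=0$.*

Let $\varphi(c)=\frac12[(1+c)\ln(1+c)+(1-c)\ln(1-c)]$. It follows that

$$\mathcal C=\max(\mathcal C_\perp,\mathcal C_\parallel),\qquad\mathcal C_\perp=\varphi(c),\quad\mathcal C_\parallel=I(a,b,c_3).\tag{20}$$

Equation (20) holds on all of $\mathcal X$. It is trivial if $\mathcal C=0$, and for $a=b=0$ it follows from $I=\varphi(E)$. The remaining rank-deficient states are reached by continuity, since mixing with $\rho_A\otimes\rho_B$ preserves Eq. (3).

## III. QUANTUM DISCORD UNDER THERMAL RELAXATION

### A. The System

As in Refs. [5,6], each qubit undergoes phase damping and generalized amplitude damping. Its longitudinal and total transverse relaxation times obey $T_2\le2T_1$. The equilibrium polarizations $a_\infty,b_\infty\in[-1,1]$ vanish at infinite temperature and have unit modulus at zero temperature. Let $\Gamma_l=1/T_l^A+1/T_l^B$ for $l=1,2$. In the rotating frame the state keeps the form (2), with

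$$a(t)=ae^{-t/T_1^A}+a_\infty(1-e^{-t/T_1^A}),\qquad\kappa(t)=\kappa e^{-\Gamma_1t},\qquad c_{1,2}(t)=c_{1,2}e^{-\Gamma_2t},$$

and similarly for $b(t)$. A scalar coupling proportional to $\sigma_3\otimes\sigma_3$ commutes with these states and has no effect.

Since $1-|a(t)|\ge(1-|a|)e^{-t/T_1^A}$ and $2\Gamma_2\ge\Gamma_1$, the class $\mathcal X$ is invariant. Equation (20) therefore holds at all times and all temperatures.

### B. Exact Dynamics of Correlations

From now on the initial state in $\mathcal X$ has full rank and $c\kappa\ne0$. The rank then stays full, and $\mathcal I(t)$ is analytic. So is the function

$$\Phi(t)=e^{\Gamma_2t}\varphi^{-1}[\mathcal C_\parallel(t)]>0,$$

which does not depend on $c_1$ or $c_2$. Equation (20) reads

$$\mathcal D(t)=\mathcal I(t)-\varphi\big(e^{-\Gamma_2t}\max[c,\Phi(t)]\big).\tag{21}$$

Thus *a sudden change occurs at $t_{sc}$ if and only if $\Phi(t_{sc})=c$ and $\dot\Phi(t_{sc})\ne0$.* At that time the slope of $\mathcal D$ drops by

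$$e^{-\Gamma_2t_{sc}}\,|\dot\Phi(t_{sc})|\,\operatorname{artanh}(ce^{-\Gamma_2t_{sc}}).$$

Consider a Bell-diagonal initial state and finite $T_1^{A}$, $T_1^B$. Then $\Phi(0)=|c_3|$. At nonzero temperature, expanding $\mathcal C_\parallel$ in $\kappa(t)$ gives

$$\Phi(t)\sim\frac{|c_3|\,e^{(\Gamma_2-\Gamma_1)t}}{\sqrt{(1-a_\infty^2)(1-b_\infty^2)}}\qquad(t\to\infty).$$

An analytic function has at most countably many critical values. For every other value of $c$ we can identify the following regimes.

**(i)** If $\Gamma_2>\Gamma_1$ and $c>|c_3|$, there is an odd number of sudden changes. The optimal measurement passes from transverse to longitudinal.

**(ii)** If $\Gamma_2<\Gamma_1$ and $c<|c_3|$, there is again an odd number of them, with the opposite passage.

**(iii)** If $\Gamma_2=\Gamma_1$ and $|c_3|<c<\Phi(\infty)$, there is a sudden change caused by the polarization alone. If $\Gamma_2$ is slightly smaller than $\Gamma_1$, then $\Phi$ rises above such a $c$ before decaying, and there are at least two. Neither effect exists at infinite temperature, where $\Phi$ is an exponential.

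When transverse relaxation is fast enough, no value of $c$ has to be excluded. To see this, let $\chi=|c_3|<1$ and $\varrho^2=\kappa^2/[(1-a^2)(1-b^2)]$, with $\kappa,a,b$ taken at time $t$. The longitudinal probabilities and their marginals satisfy

$$\big|P_{ij}/(P_i^AP_j^B)-1\big|\le\chi .$$

They follow a classical Markov process in which $A$ flips from $i$ to $-i$ at rate $(1-ia_\infty)/(2T_1^A)$. These flips contribute to $-\dot{\mathcal C}_\parallel$ the amount

$$\sum_iP_i^A\,\frac{1-ia_\infty}{2T_1^A}\sum_jP_{j|i}\ln\frac{P_{j|i}}{P_{j|-i}} .$$

By Taylor's theorem, the inner sum is at most

$$\sum_j\frac{(P_{j|+}-P_{j|-})^2}{2(1-\chi)P_j^B}=\frac{\varrho^2}{2(1-\chi)P_+^AP_-^A}.$$

Since $aa_\infty\ge a^2$, the contribution is at most

$$\frac{\varrho^2(1-aa_\infty)}{(1-\chi)(1-a^2)T_1^A}\le\frac{\varrho^2}{(1-\chi)T_1^A}.$$

Adding that of $B$, we get $-\dot{\mathcal C}_\parallel\le\Gamma_1\varrho^2/(1-\chi)$. On the other hand, the standard inequality $(1+w)\ln(1+w)-w\ge w^2/(2+2w/3)$ gives $2\mathcal C_\parallel\ge\varrho^2/(1+\chi/3)$. As $w\varphi'(w)\ge2\varphi(w)$, we conclude that

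$$\frac{\dot\Phi}{\Phi}\ge\Gamma_*:=\Gamma_2-\frac{3+|c_3|}{3(1-|c_3|)}\,\Gamma_1.\tag{22}$$

Hence, *if $\Gamma_*>0$, then at every temperature, including zero, there is exactly one sudden change when $c>|c_3|$ and none otherwise.* It occurs no later than $\ln(c/|c_3|)/\Gamma_*$.

The chloroform sample of Ref. [6] has longitudinal times $2.5$ s and $7$ s, and effective transverse times $0.31$ s and $0.12$ s. Thus $\Gamma_2/\Gamma_1>21$, and $\Gamma_*>0$ for all $|c_3|\le0.9$. This is far beyond the deviations of order $10^{-5}$ treated there.

### C. Stability of the Sudden Change

We now leave the family of X states and establish the following property.

*Let $t_{sc}$ be a sudden change of Eq. (21) at which $(a(t_{sc}),b(t_{sc}))\ne(0,0)$, and let $\Delta t>0$. For every two-qubit initial state and every two-qubit Lindblad generator sufficiently close to the given ones, $\mathcal D$ has a sudden change within $\Delta t$ of $t_{sc}$.*

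To verify this, let $I(t,M)$ be the information obtained at time $t$ with the pair of directions $M$. It is smooth because the state has full rank. By Sec. II E, its maximizers at $t_{sc}$ form two disjoint, non-empty compact sets, one transverse and one longitudinal. On these sets $\partial_tI$ equals $\dot{\mathcal C}_\perp(t_{sc})$ and $\dot{\mathcal C}_\parallel(t_{sc})$, respectively. The two slopes differ by some $\Delta>0$.

By continuity and compactness, we can choose disjoint compact neighbourhoods $V_\perp$ and $V_\parallel$ of these sets, and an interval $[t_-,t_+]$ of length less than $\Delta t$ around $t_{sc}$, on which:

**(a)** the supremum of $I$ outside $V_\perp\cup V_\parallel$ is below $\mathcal C(t)$ by a fixed positive amount;

**(b)** on each neighbourhood, $\partial_tI$ differs from the corresponding slope by less than $\Delta/3$.

The difference $\max_{V_\parallel}I-\max_{V_\perp}I$ vanishes at $t_{sc}$, so (b) implies:

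**(c)** this difference has opposite signs at $t_-$ and $t_+$.

A small change in the initial state and in the generator changes $I$ and $\partial_tI$ uniformly little on the interval. Properties (a)–(c) therefore persist. By (a), (c) and the intermediate value theorem, at some time $t'\in(t_-,t_+)$ the perturbed state has optimal measurements $M_\perp\in V_\perp$ and $M_\parallel\in V_\parallel$.

The smooth curves $I(t,M_\perp)$ and $I(t,M_\parallel)$ lie below $\mathcal C(t)$ and touch it at $t'$. By (b), their slopes there are different. So $\mathcal C$ is not differentiable at $t'$, and since $\mathcal I$ is smooth, neither is $\mathcal D$. This proves the assertion.

For a Bell-diagonal initial state, the condition on the polarization holds at every finite temperature. The conclusion fails at infinite temperature and under pure phase noise. Indeed, take $|c_1|\ge|c_2|$ and add an arbitrarily small multiple of $\sigma_1\otimes\sigma_3$ to the initial state. The marginals remain maximally mixed, so $\mathcal C$ is $\varphi$ of the largest singular value of the correlation matrix. The $(1,3)$ block of this matrix is triangular, with a nonzero off-diagonal entry. Its larger singular value is therefore simple and exceeds $|c_2(t)|$. Hence $\mathcal D$ is analytic at all times. This is an avoided crossing of the kind discussed for geometric discord by Lim and Joynt [14].

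### D. Consequences for the Original Quantum Discord

Suppose $a=0$ and only $B$ is measured. The two conditional states of $A$ have Bloch vectors

$$\pm\frac{(c_1z_1^B,\;c_2z_2^B,\;c_3z_3^B)}{1\pm bz_3^B}.$$

These are collinear, so the states commute, and measuring $A$ in their common eigenbasis loses no information. Thus $\mathcal I(\Pi^B(\rho))=\max_{\vec z^A}I$ for every $\vec z^B$. In particular $\mathcal D_B=\mathcal D$, and for $b\ne0$ every optimal $\vec z^B$ is longitudinal or transverse.

Consider now pure phase noise and the initial state

$$a=0,\quad b=0.3,\quad(c_1,c_2,c_3)=(0.4,\,0,\,0.2).$$

It belongs to $\mathcal X$, and its smallest eigenvalue is $0.075$. Here $\mathcal C_\parallel$ is constant. Bounding relative entropy by the $\chi^2$ divergence gives $0<\mathcal C_\parallel\le c_3^2/(1-b^2)<0.05$. Meanwhile $\mathcal C_\perp$ decreases, with strictly negative slope, from $\varphi(0.4)>0.08$ to zero. So $\mathcal D_B$ has exactly one sudden change.

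The function $\mathcal I(\Pi^B(\rho))$ is smooth in $\vec z^B$ and in $\rho$ on full-rank states. At the sudden change it has two separated sets of maximizers with different slopes. The argument of Sec. III C applies to it unchanged. Therefore *under pure phase noise, $\mathcal D_B$ has a sudden change for an open set of initial states in the full fifteen-dimensional state space.* This set has positive measure, contrary to the suggestion of Ref. [7].

## IV. CONCLUDING REMARKS

References [5,6] showed, experimentally and to second order in the deviation matrix, that the sudden change can survive a thermal environment. We have obtained the exact symmetric discord at every temperature for all Bell-diagonal initial states, and a criterion for a true discontinuity in its decay rate. The bath also makes this discontinuity stable. The polarization it creates separates the two competing optimal measurements, so that small errors in the preparation or in the dynamics can shift the transition but cannot smooth it.

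Our results concern von Neumann measurements, as in the definitions of Ref. [6]. We have proved Eq. (20) only on the class $\mathcal X$, which is all that the thermal problem requires. We have not estimated the size of the stable neighbourhoods. They must shrink as the polarization vanishes, so strongly polarized qubits should be better suited than room-temperature NMR to test the stability.
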